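\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[top=3cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\prw}{\mathrm P}
\newcommand{\ball}{\mathrm B}
\newcommand{\sph}{\mathrm S}
\newcommand{\Rg}{\mathcal R}
\newcommand{\Rh}{\widehat{\mathcal R}}
\newcommand{\Ex}{\mathcal E}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the decoupling inequalities\\ for the random walk loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
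Alves and Sapozhnikov showed that the range of the random walk loop soup on $\Z^d$, $d\geq 3$, decouples in two distant boxes after a small change of the intensity. We give a short proof of their theorem, with the same error term. It rests on an elementary count, which bounds the mass of a loop that visits both boxes in terms of the masses of two loops that visit one box each. The inequalities for increasing and for decreasing functions then follow from a single coupling. About the random walk we use only the order of the Green function and the Harnack principle.
\end{abstract}

\section{Introduction}

Let $d\geq 3$. A \emph{based loop} of length $N\geq 2$ is a sequence $(\ell_t)_{t\in\Z/N\Z}$ of vertices of $\Z^d$ in which $\ell_t$ and $\ell_{t+1}$ are neighbors for all $t$. Give it the mass
\[
\dot\mu(\ell)=\frac1N\,(2d)^{-N}.
\]
A \emph{loop} is a based loop up to a shift of time, and $\mu$ is the measure that $\dot\mu$ induces on loops. The \emph{random walk loop soup} $\mathscr L^\alpha$ is the Poisson point process with intensity measure $\alpha\mu$. Its \emph{range} $\Rg^\alpha$ is the set of vertices that its loops visit; in particular, $\Rg^0=\emptyset$.

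\medskip

Loop soups were defined by Lawler and Werner \cite{LW04} for Brownian motion and by Lawler and Trujillo Ferreras \cite{LT07} for the random walk; see \cite{LeJ11} for the general theory and \cite{CS16,Ch17} for percolation of $\Rg^\alpha$. Large loops make the correlations of $\Rg^\alpha$ decay only polynomially. Random interlacements and the Gaussian free field share this feature. For those models one obtains much smaller errors by allowing the parameter to change slightly. This device is called sprinkling, and the resulting bounds are called decoupling inequalities, see \cite{Szn10,Szn12,PT15,PR15}.

The corresponding result for the loop soup is due to Alves and Sapozhnikov \cite[Theorem~1.1]{AS19}. It is the input that lets them extend the framework of \cite{DRS14} to the vacant set $\Z^d\setminus\Rg^\alpha$. The purpose of this note is to reprove it. We identify subsets of $\Z^d$ with elements of $\{0,1\}^{\Z^d}$, write $\E^\alpha[f]=\E[f(\Rg^\alpha)]$, and let $\|\cdot\|$ be the $\ell_\infty$-norm.

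\begin{theorem}[Decoupling inequalities]\label{thm:main}
There are $c=c(d)>0$ and $C=C(d)<\infty$ with the following property. Let $\alpha>0$ and $\delta\in(0,1)$, let $L,s\geq1$ be integers, and let $x_1,x_2\in\Z^d$ satisfy $\|x_1-x_2\|=sL$. For $i=1,2$, let $f_i:\{0,1\}^{\Z^d}\to[0,1]$ be a function of the coordinates in $\{x:\|x-x_i\|\leq L\}$.
\begin{enumerate}
\item For increasing $f_2$,
\begin{equation}\label{eq:inc}
\E^\alpha[f_1f_2]\leq \E^\alpha[f_1]\,\E^{\alpha+\delta}[f_2]+C\exp\big(\alpha-c\sqrt\delta\,s^{d-2}\big).
\end{equation}
\item For decreasing $f_2$,
\begin{equation}\label{eq:dec}
\E^\alpha[f_1f_2]\leq \E^\alpha[f_1]\,\E^{(\alpha-\delta)_+}[f_2]+C\exp\big(\alpha-c\sqrt\delta\,s^{d-2}\big).
\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite{AS19} has two stages. The loops are first cut into excursions around the first box, and the outer excursions are resampled as random walk bridges. Each bridge is then replaced by a Poisson process of bridges, cut again around the second box, and compared with a loop soup through two-sided estimates by the equilibrium measure. Each stage has its own tail bound. The argument is written out for \eqref{eq:inc}, and \eqref{eq:dec} is said to be similar.

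We cut only once, around both boxes at the same time. A loop then leaves a word $a$ of excursions at the first box and a word $b$ at the second. If $\nu$ is the resulting measure on pairs of words, a count of the ways to interleave $a$ and $b$ gives
\begin{equation}\label{eq:idea}
\nu(a,b)\leq C\,s^{-2(d-2)}\,|a|\,|b|\;\nu(a,\emptyset)\,\nu(\emptyset,b)
\qquad\text{if } 1\leq |a|\,|b|\leq c\,s^{2(d-2)}.
\end{equation}
Thus, given $a$, the whole word $b$ can be found in a thin soup of loops \emph{that avoid the first box}. No bridges or equilibrium measures appear, and one tail bound suffices. Since the added loops avoid the first box, the same coupling gives both \eqref{eq:inc} and \eqref{eq:dec}.

\begin{remark}
Several ingredients are borrowed. From \cite{AS19} we keep the excursions between concentric boxes, the exponential moment of their number, the cutoff at order $\sqrt\delta\,s^{d-2}$, and the idea of dividing the sprinkling among finitely many paths and dominating each by a Poisson process. Rooting a loop at one of its excursions is as in \cite[Claim~1]{CS16}. Traces of loops on subsets and shuffle products are familiar in the theory of Markov loops \cite{LeJ11,CL14}. Splitting one loop into two is used by Gao \cite{Gao26}, following work on planar soups cited there, to prove submultiplicativity of one-arm probabilities. What we add is the bound \eqref{eq:idea} and its use for both inequalities at once. No result from these papers is assumed below.
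\end{remark}

\emph{Overview of the paper.} Section~\ref{sec:prelim} contains the random walk estimates. In Section~\ref{sec:split} we encode loops by pairs of words and prove \eqref{eq:idea}, see Proposition~\ref{prop:split}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:prelim}

Let $\ball(x,R)=\{y\in\Z^d:\|y-x\|\leq R\}$ and $\sph(x,R)=\{y\in\Z^d:\|y-x\|=R\}$. Under $\prw_y$, $(X_t)_{t\geq0}$ is a simple random walk from $y$, and $H_A=\inf\{t\geq0:X_t\in A\}$.

We use two classical facts. First, the Green function $g(y,x)=\sum_t\prw_y[X_t=x]$ is bounded above and below by constant multiples of $(1+\|y-x\|)^{2-d}$, see \cite[Theorem~1.5.4]{Law91}. Since $g(y,x)\geq\prw_y[H_{\ball(x,R)}<\infty]\min_{z\in\ball(x,R)}g(z,x)$, there is $C_1=C_1(d)$ such that
\begin{equation}\label{eq:hit}
\prw_y\big[H_{\ball(x,R)}<\infty\big]\leq C_1\Big(\frac{R}{\|y-x\|}\Big)^{d-2},\qquad R\geq1,\ y\neq x.
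\end{equation}
Second, by the Harnack principle \cite[Theorem~1.7.6]{Law91}, there are $R_0=R_0(d)$ and $C_2=C_2(d)\geq1$ such that for every integer $R\geq R_0$ and every $u:\Z^d\to[0,\infty)$ that is harmonic on $\{y:R/2<\|y-x\|<2R\}$,
\begin{equation}\label{eq:harnack}
\max_{\sph(x,R)}u\leq C_2\min_{\sph(x,R)}u.
\end{equation}

Fix an integer $r=r(d)\geq\max(R_0,2)$ with $2C_1C_2\,r^{2-d}\leq\frac1{2e}$, and put
\begin{equation}\label{eq:eta}
\eta=C_1C_2\,(2r/s)^{d-2}.
\end{equation}
Choose $s_0=s_0(d)\geq4r$ so that $\eta\leq1$ for $s\geq s_0$. Unless stated otherwise, we assume that $s\geq s_0$. For $x_1,x_2,L$ as in Theorem~\ref{thm:main}, let
\[
B_i=\ball(x_i,L),\qquad S_i=\sph(x_i,rL),\qquad B=B_1\cup B_2,\qquad S=S_1\cup S_2.
\]
Note that $S_i$ separates $B_i$ from $B_{3-i}\cup S_{3-i}$. For $z\in B$, define
\[
p(y,z)=\prw_y[H_B<\infty,\ X_{H_B}=z].
\]

\begin{lemma}\label{l:p}
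For $i\in\{1,2\}$, $z\in B_i$, $y\in S_{3-i}$ and $y'\in S_i$,
\begin{equation}\label{eq:p1}
p(y,z)\leq\eta\,p(y',z).
\end{equation}
Moreover,
\begin{equation}\label{eq:p2}
\sum_{z\in B}\max_{y\in S}p(y,z)\leq\frac1{2e}.
\end{equation}
\end{lemma}

\begin{proof}
The function $p(\cdot,z)$ is harmonic outside $B$, so \eqref{eq:harnack} gives $\max_{S_i}p(\cdot,z)\leq C_2\,p(y',z)$. A walk from $y$ that enters $B$ at $z$ visits $S_i$ first. As $\|y-x_i\|\geq sL/2$, the strong Markov property and \eqref{eq:hit} give
\[
p(y,z)\leq\prw_y[H_{S_i}<\infty]\,\max_{S_i}p(\cdot,z)\leq\eta\,p(y',z).
\]
Since $\eta\leq1\leq C_2$, we also get $\max_Sp(\cdot,z)\leq C_2\,p(y',z)$. By \eqref{eq:hit}, the sum of the right-hand side over $z\in B_i$ is at most $C_1C_2\,r^{2-d}$. Now \eqref{eq:p2} follows from the choice of $r$.
\end{proof}

\section{Splitting of loops}\label{sec:split}

In this section we record what a loop does in $B$ as a pair of words and estimate the measure of such pairs.

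\smallskip

Let $\Ex_i$ be the countable set of nearest neighbor paths that start in $B_i$ and stop at their first visit to $S_i$. The elements of $\Ex=\Ex_1\cup\Ex_2$ are called \emph{excursions}. For an excursion $\gamma$ with first vertex $\gamma^-$ and last vertex $\gamma^+$, and any $\beta\in\Ex$, put
\[
q(\beta,\gamma)=p(\beta^+,\gamma^-)\;\prw_{\gamma^-}\big[(X_0,\dots,X_{H_S})=\gamma\big].
\]
This is the probability that the next excursion of the walk after $\beta$ is $\gamma$. The last factor sums to $1$ over the excursions with a given first vertex. Hence Lemma~\ref{l:p} gives
\begin{gather}
q(\beta,\gamma)\leq\eta\,q(\beta',\gamma)\qquad\text{for }\beta\in\Ex_{3-i}\text{ and }\beta',\gamma\in\Ex_i,\label{eq:q1}\\
\sum_{\gamma\in\Ex}\ \sup_{\beta\in\Ex}q(\beta,\gamma)\leq\frac1{2e}.\label{eq:q2}
\end{gather}
A \emph{word} is a finite sequence $w=(w_1,\dots,w_k)$ of excursions. We write $|w|=k$, and $\ran(w)$ for the set of vertices visited by $w_1,\dots,w_k$. The weight of a non-empty word is
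\[
Q(w)=\prod_{j=1}^kq(w_{j-1},w_j),\qquad\text{where }w_0=w_k.
\]
It is invariant under cyclic shifts of $w$.

Call a loop \emph{large} if it visits both $B$ and $S$. An \emph{entrance time} of a large loop is a time at which it is in $B$ and such that its previous visit to $B\cup S$ was to $S$. From each entrance time until the next visit to $S$, the loop follows an excursion. These excursions are cyclically ordered, and they contain all the visits of the loop to $B$.

\begin{definition}
The \emph{signature} of a large loop is the following random pair of words $(a,b)$. The word $a$ lists the excursions of the loop that belong to $\Ex_1$, in their cyclic order, starting from a uniformly chosen one. The word $b$ does the same for $\Ex_2$, with an independent choice. If the loop avoids $B_1$, resp.\ $B_2$, then $a=\emptyset$, resp.\ $b=\emptyset$. We denote by $\nu$ the measure on signatures induced by the restriction of $\mu$ to large loops.
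\end{definition}

We choose the signatures of different loops of $\mathscr L^\alpha$ independently. They then form a Poisson point process with intensity measure $\alpha\nu$.

Let $a$ and $b$ be words over $\Ex_1$ and $\Ex_2$, of lengths $m,n\geq1$. A \emph{shuffle} of $a$ and $b$ is a cyclic arrangement of the $m+n$ symbols $a_1,\dots,a_m,b_1,\dots,b_n$ that respects the cyclic order of $a$ and that of $b$. The symbols are regarded as distinct even if some of the excursions coincide. By cyclic invariance, each shuffle $\sigma$ has a weight $Q(\sigma)$.

\begin{lemma}\label{l:nu}
For $a$ and $b$ as above,
\begin{equation}\label{eq:nu}
\nu(a,\emptyset)=\frac{Q(a)}m,\qquad\nu(\emptyset,b)=\frac{Q(b)}n,\qquad\nu(a,b)=\frac1{mn}\sum_\sigma Q(\sigma),
\end{equation}
where the sum is over the shuffles of $a$ and $b$. Furthermore, for $k\geq1$,
\begin{equation}\label{eq:mass}
\nu\big(\{(a,b):|a|+|b|=k\}\big)\leq(2e)^{-k}.
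\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be one of $\Ex_1,\Ex_2,\Ex$. Take a large loop with an excursion in $A$, and root it at the start of a uniformly chosen such excursion. We claim that the list of all its excursions, read from the root, equals a given word $w$ with $w_1\in A$ with mass
\begin{equation}\label{eq:root}
Q(w)/h,\qquad h=\#\{j:w_j\in A\}.
\end{equation}
Indeed, a based loop of length $N$ with this list arises from exactly $N$ pairs consisting of a based loop and a new time origin. Each pair has mass $(2d)^{-N}/(Nh)$, for a total of $(2d)^{-N}/h$. The based loops with list $w$ are obtained by joining each $w_{j-1}^+$ to $w_j^-$ by an arbitrary path that stops at its first visit to $B$. Summing over the joining paths produces the factors $p(w_{j-1}^+,w_j^-)$, which proves the claim.

The first two formulas in \eqref{eq:nu} are the cases $A=\Ex_1$, $w=a$ and $A=\Ex_2$, $w=b$. For the third, take $A=\Ex_1$ and also mark a uniformly chosen excursion from $\Ex_2$. A marked word $w$ with signature $(a,b)$ then has mass $Q(w)/(mn)$. Such marked words are in bijection with shuffles: read the shuffle from $a_1$ and mark $b_1$.

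Finally, with $A=\Ex$, the left-hand side of \eqref{eq:mass} equals $\frac1k\sum_{w\in\Ex^k}Q(w)$. Bound each factor $q(w_{j-1},w_j)$ by $\sup_\beta q(\beta,w_j)$ and use \eqref{eq:q2}.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:split}
If $|a|=m\geq1$, $|b|=n\geq1$ and $\eta^2mn\leq\frac12$, then
\[
\nu(a,b)\leq2\eta^2mn\;\nu(a,\emptyset)\,\nu(\emptyset,b).
\]
\end{proposition}

\begin{proof}
A shuffle $\sigma$ consists of $k\geq1$ runs of symbols of $a$ alternating with $k$ runs of symbols of $b$. Each symbol contributes one factor to $Q(\sigma)$ and one to $Q(a)Q(b)$, determined by the symbol and its predecessor. The two factors are equal unless the symbol begins a run. In that case the first is at most $\eta$ times the second, by \eqref{eq:q1}. Thus,
\[
Q(\sigma)\leq\eta^{2k}\,Q(a)\,Q(b).
\]
The shuffle is determined by the first symbols of its $2k$ runs, listed in order from the run containing $a_1$. So there are at most $(mn)^k$ shuffles with $2k$ runs, and by \eqref{eq:nu},
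\[
\nu(a,b)\leq\frac{Q(a)}m\,\frac{Q(b)}n\sum_{k\geq1}(\eta^2mn)^k\leq2\eta^2mn\;\nu(a,\emptyset)\,\nu(\emptyset,b).\qedhere
\]
\end{proof}

It remains to control the lengths of the words. Let $\mathcal Z$ be the sum of $|a|+|b|$ over the signatures of all large loops of $\mathscr L^\alpha$.

\begin{lemma}\label{l:tail}
The total mass of $\nu$ is at most $\frac12$, and $\Prob[\mathcal Z>T]\leq e^{\alpha-T}$ for all $T>0$.
\end{lemma}

\begin{proof}
The first claim follows by summing \eqref{eq:mass}. By \eqref{eq:mass} and the exponential formula for Poisson point processes,
\[
\E\big[e^{\mathcal Z}\big]\leq\exp\Big(\alpha\sum_{k\geq1}(e^k-1)(2e)^{-k}\Big)\leq e^\alpha.
\]
Markov's inequality gives the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Here is the plan. We reveal the first words of all signatures, together with the loops that visit $B_1$ and are not large. This determines $f_1$. The second words remain independent, and by Proposition~\ref{prop:split} each of them can be covered by a thin soup of loops that avoid $B_1$. The intensities of these soups add up to at most $\delta$, unless $\mathcal Z$ exceeds
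\begin{equation}\label{eq:T}
T=\frac{\sqrt\delta}{2\eta}.
\end{equation}
By \eqref{eq:eta}, $T=c\sqrt\delta\,s^{d-2}$ with $c=c(d)>0$.

\medskip

Let $\Rh^\alpha$ be the range of the loops of $\mathscr L^\alpha$ that avoid $B_1$. It is contained in $\Rg^\alpha$ and independent of the loops that visit $B_1$. Both parts of the theorem come from the following lemma.

\begin{lemma}\label{l:dom}
In the setting of Theorem~\ref{thm:main}, if $s\geq s_0$ and $f_2$ is increasing, then
\[
\E^\alpha[f_1f_2]\leq\E^\alpha[f_1]\;\E\big[f_2(\Rh^{\alpha+\delta})\big]+e^{\alpha-T}.
\]
\end{lemma}

Let us derive the theorem from the lemma. Take $c$ as above and $C=\exp(c\,s_0^{d-2})$. For $s<s_0$ the error term in \eqref{eq:inc} and \eqref{eq:dec} is at least $1$, so we may assume that $s\geq s_0$.

Inequality \eqref{eq:inc} follows from the lemma, because $\Rh^{\alpha+\delta}\subseteq\Rg^{\alpha+\delta}$.

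Now let $f_2$ be decreasing. By monotonicity and independence,
\[
\E^\alpha[f_1f_2]\leq\E\big[f_1(\Rg^\alpha)\,f_2(\Rh^\alpha)\big]=\E^\alpha[f_1]\;\E\big[f_2(\Rh^\alpha)\big].
\]
If $\alpha\leq\delta$, the last factor is at most $f_2(\emptyset)=\E^0[f_2]$. If $\alpha>\delta$, apply the lemma at intensity $\alpha-\delta$ to the functions $1$ and $1-f_2$ to get
\[
\E\big[f_2(\Rh^\alpha)\big]\leq\E^{\alpha-\delta}[f_2]+e^{\alpha-\delta-T}.
\]
In both cases \eqref{eq:dec} follows. It remains to prove Lemma~\ref{l:dom}.\qed

\subsection{Proof of Lemma~\ref{l:dom}}

Let $(a^j,b^j)$, $1\leq j\leq J$, be the signatures of the large loops of $\mathscr L^\alpha$ that visit $B_1$. By the marking theorem \cite[Chapter~5]{LP18}, they can be sampled by first drawing the Poisson point process of the words $a^j$ and then drawing the words $b^j$ independently, with laws proportional to $\nu(a^j,\cdot)$.

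Let $\mathcal F$ be generated by the words $a^j$ and by the loops that visit $B_1$ and are not large. Then $f_1(\Rg^\alpha)$ is $\mathcal F$-measurable. Given $\mathcal F$, the words $b^j$ and the set $\Rh^\alpha$ are independent, and $\Rh^\alpha$ has its unconditioned law.

Put $\bar b^j=b^j$ if $|b^j|\leq T$ and $\bar b^j=\emptyset$ otherwise, and define
\[
U=\Rh^\alpha\cup\bigcup_{j=1}^J\ran(\bar b^j),\qquad G=\Big\{\sum_{j=1}^J|a^j|\leq T\Big\}\in\mathcal F.
\]
Every loop that visits both boxes is large. Hence, if $\mathcal Z\leq T$, then $G$ occurs and $U\cap B_2=\Rg^\alpha\cap B_2$. By Lemma~\ref{l:tail},
\[
\E^\alpha[f_1f_2]\leq\E\Big[f_1(\Rg^\alpha)\,\mathbf 1_G\,\E\big[f_2(U)\,\big|\,\mathcal F\big]\Big]+e^{\alpha-T}.
\]
So it suffices to show that
\begin{equation}\label{eq:goal}
\E\big[f_2(U)\,\big|\,\mathcal F\big]\leq\E\big[f_2(\Rh^{\alpha+\delta})\big]\qquad\text{on }G.
\end{equation}

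Condition on $\mathcal F$, assume that $G$ occurs, and let $\delta_j=\delta\,|a^j|/T$, so that $\sum_j\delta_j\leq\delta<1$. Let $b$ be a word over $\Ex_2$ with $1\leq|b|\leq T$. Then $\eta^2|a^j|\,|b|\leq\eta^2T^2=\delta/4$, and Proposition~\ref{prop:split} gives
\begin{equation}\label{eq:cond}
\Prob\big[\bar b^j=b\,\big|\,\mathcal F\big]=\frac{\nu(a^j,b)}{\sum_{b'}\nu(a^j,b')}\leq2\eta^2\,|a^j|\,T\;\nu(\emptyset,b)=\frac{\delta_j}2\,\nu(\emptyset,b),
\end{equation}
since the denominator contains the term $\nu(a^j,\emptyset)$.

Next consider a soup $\mathscr L_j$ with intensity measure $\delta_j\mu$ restricted to the loops that avoid $B_1$. The probability that it has exactly one large loop, and that this loop has signature $(\emptyset,b)$, equals
\begin{equation}\label{eq:one}
\delta_j\,\nu(\emptyset,b)\,\exp\Big(-\delta_j\sum_{b'}\nu(\emptyset,b')\Big)\geq\frac{\delta_j}2\,\nu(\emptyset,b),
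\end{equation}
because $\nu$ has mass at most $\frac12$. These events are disjoint for different $b$. Comparing \eqref{eq:cond} with \eqref{eq:one}, we can couple $\bar b^j$ and $\mathscr L_j$ so that, whenever $\bar b^j\neq\emptyset$, the soup $\mathscr L_j$ has a loop with signature $(\emptyset,\bar b^j)$. In this coupling, $\ran(\bar b^j)$ is always contained in the range of $\mathscr L_j$.

Carry out these couplings independently of each other and of $\Rh^\alpha$. Then $U$ lies in the union of $\Rh^\alpha$ and the ranges of $\mathscr L_1,\dots,\mathscr L_J$. By superposition, this union has the law of $\Rh^{\alpha'}$ with $\alpha'=\alpha+\sum_j\delta_j\leq\alpha+\delta$. Since $f_2$ is increasing, \eqref{eq:goal} follows.\qed

\begin{remark}
The coupling matches whole excursions, with multiplicities. Theorem~\ref{thm:main} therefore also holds for functions of the field of local times in $B_1$ and $B_2$: in the proof, replace ranges by local times and unions by sums.
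\end{remark}

\end{document}
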